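\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{nonexample}[theorem]{Non-Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Meas}{\mathbf{Meas}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
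\newcommand{\cT}{\mathcal{T}}
\newcommand{\hto}{\nrightarrow}

\title{Exponentiability for measurable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The category of measurable spaces has been known since the work of
  Aumann not to be cartesian closed.  We determine its exponentiable
  objects and morphisms.  A measurable map $X\to B$ is exponentiable
  if and only if identifying the indistinguishable points in each
  fiber turns $X$ into a measurable subset of $B\times\N$; no
  separation or countability hypothesis is placed on $X$ or $B$.  We
  also characterize the maps along which pullback preserves quotients,
  and we show that product with a $\sigma$-algebra $\cA$ distributes
  over intersections of $\sigma$-algebras if and only if every
  $\cA$-measurable real function has countable range.
\end{abstract}

\tableofcontents

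\section{Introduction}
\label{sec:intro}

An \emph{exponential} $Y^X$ is a space of functions with the property
that a map $Z\to Y^X$ is the same thing as a map $X\times Z\to Y$.  The
basic example in measure theory is the sequence space $Y^{\N}$: to give
a random sequence is to give a sequence of random variables.  One would
like to regard a jointly measurable process on $[0,1]$ as a random
function in the same way, but Aumann~\cite{Aum61} showed that this is
impossible.  No $\sigma$-algebra on the set of Borel functions on
$[0,1]$ makes evaluation measurable.  This is a standard reason for
replacing the category $\Meas$ of measurable spaces by another one when
higher-order functions are needed (see~\cite{HKSY17}).

It remains to ask which exponentials \emph{do} exist.  An object $X$ is
\emph{exponentiable} if $Y^X$ exists for every $Y$, and a map $X\to B$
is exponentiable if it is an exponentiable object of the category of
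spaces over $B$.  The second notion governs function spaces whose
domain varies with a parameter.  For topological spaces the
exponentiable objects were determined by Day and Kelly~\cite{DK70} and
the exponentiable maps by Niefield~\cite{Nie82}.  For measurable spaces
we know of no earlier answer to either question.  Aumann's obstruction
cannot supply one, even for subspaces of $\R$: under the continuum
hypothesis there are uncountable $X\subseteq\R$ for which it vanishes
(see \S\ref{sec:admissible}).

A closely related question can be stated without any category theory.
Given a $\sigma$-algebra $\cA$ on one set and $\sigma$-algebras
$\cF,\cG$ on another, when is
\begin{equation}\label{eq:dist}
  (\cA\otimes\cF)\cap(\cA\otimes\cG)=\cA\otimes(\cF\cap\cG)\;?
\end{equation}
This was asked by Steinicke~\cite{Ste20}, who met it in stochastic
analysis and showed that the equation can fail.  Bhaskara Rao and
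Steinicke~\cite{BS22} gave further counterexamples, and proved that it
holds whenever $\cA$ is generated by a countable partition.

In this paper we characterize the exponentiable measurable spaces, the
exponentiable measurable maps, and the $\sigma$-algebras $\cA$ which
satisfy~\eqref{eq:dist} for all $\cF$ and $\cG$.  All three
characterizations are theorems of ZFC and apply to arbitrary measurable
spaces.  We approach them through \emph{measurable relations}, which we
recall in \S\ref{sec:relations}.  These do not form a category, since
neither the composite of two measurable relations nor the identity
relation need be measurable.  Thus the existence of composites through
a given space, and of a unit at that space, are properties which it may
or may not have.  We define these properties, relative to a base $B$,
in \S\ref{sec:composites}.

The central step is taken in \S\ref{sec:enumerations}.  We show there
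that if $f\colon X\to B$ has composites, then the values of any
measurable real function on $X$ can be listed, fiber by fiber, by
countably many measurable partial functions on $B$.  This is the
conclusion of the Lusin--Novikov theorem, but that theorem requires
standard Borel spaces and so is not available.  Instead we use
composites to make Baire category measurable in the spaces of sequences
of values, and then select a listing from the comeager set of all
listings.

In \S\ref{sec:quotients} we deduce that $f$ has composites exactly when
pullback along $f$ preserves quotient maps.  We also prove that $\cA$
satisfies~\eqref{eq:dist} for all $\cF$ and $\cG$ exactly when
\emph{every $\cA$-measurable real function has countable range}.  In
fact, a single explicit pair of countably generated $\sigma$-algebras of
Borel sets in $\R^{\N}$ detects every failure.

Finally, in \S\ref{sec:representability} we prove that $f$ is
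exponentiable exactly when it has both composites and a unit, and that
this happens exactly when \emph{there is a measurable
  $\nu\colon X\to\N$ such that $(f,\nu)\colon X\to B\times\N$ has
  measurable image and induces the $\sigma$-algebra of $X$}.  For
individual spaces the answer is that $Y^X$ exists if and only if the
$\sigma$-algebra of $Y$ is trivial or that of $X$ is generated by a
countable partition.  Table~\ref{tab:examples} lists some examples, and
Appendix~\ref{sec:comparisons} relates our results to earlier ones in
more detail.

\begin{table}[t]
  \centering\small
  \begin{tabular}{lccc}
    \textbf{Map} & \textbf{Composites} & \textbf{Unit} & \textbf{Exponentiable}\\
    \hline
    $\N\to 1$ & yes & yes & yes\\
    $X\to 1$, for $X\subseteq\R$ uncountable & no & yes & no\\
    $\R\to 1$, countable--cocountable $\sigma$-algebra & yes & no & no\\
    Inclusion of a measurable subset & yes & yes & yes\\
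    Inclusion of a non-measurable subset & no & yes & no\\
    Borel map with countable fibers & yes & yes & yes\\
    Borel map with an uncountable fiber & no & yes & no\\
    $\R\to\R/\Q$ & no & yes & no\\
    \hline
  \end{tabular}
  \caption{Examples.  ``Borel map'' means a measurable map between
    standard Borel spaces.}
  \label{tab:examples}
\end{table}

\section{Measurable relations}
\label{sec:relations}

We begin by fixing conventions.  Unless otherwise qualified, a
\emph{space} is a measurable space and a \emph{map} is a measurable
function.  We write $\Sigma_X$ for the $\sigma$-algebra of $X$, which
need not separate points.  Subsets carry the trace $\sigma$-algebra,
products carry the product $\sigma$-algebra, and Polish spaces such as
$2$, $\N$, $\R$ and $\R^{\N}$ carry their Borel $\sigma$-algebras.  A
map $k\colon X\to Y$ is \textbf{initial} if
$\Sigma_X=\{k^{-1}C \mid C\in\Sigma_Y\}$.  It is a \textbf{quotient map}
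if it is surjective and a set $C\subseteq Y$ is measurable whenever
$k^{-1}C$ is.

Throughout, $B$ is a fixed space.  A \emph{space over $B$} is a space
$Z$ with a map to $B$; we write $|z|$ for the image of $z$ in $B$ and
$Z_b$ for the fiber over $b$.  Spaces over $B$ form the category
$\Meas/B$, whose products are the subspaces
\[X\times_B Z=\{(x,z)\in X\times Z \mid |x|=|z|\}.\]
We reserve the letter $f$ for the structure map of the space called
$X$.  When $B$ is the one-point space $1$, we attribute properties of
$f$ to $X$ itself.

\begin{definition}
  A \textbf{relation} $S\colon X\hto Z$ between spaces over $B$ is a
  measurable subset of $X\times_B Z$.  Its \textbf{section} at $z$ and
  its \textbf{projection} are
  \[S_z=\{x\in X_{|z|}\mid (x,z)\in S\}
    \qquad\text{and}\qquad
    \exists S=\{z\in Z\mid S_z\neq\emptyset\}.\]
  Its \textbf{restriction} along a map $k\colon Z'\to Z$ over $B$ is the
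  relation $k^*S=(1\times k)^{-1}S$.
\end{definition}

However large the spaces are, any one relation depends on only two real
parameters.  This well-known fact will be used repeatedly.

\begin{lemma}\label{lem:real}
  For any relation $S\colon X\hto Z$ there are maps $g\colon X\to\R$
  and $h\colon Z\to\R$ and a Borel set $S_0\subseteq\R^2$ such that
  \[S=\{(x,z)\in X\times_B Z\mid (g(x),h(z))\in S_0\}.\]
  In particular, $S_z$ is determined by $|z|$ and $h(z)$.
\end{lemma}
\begin{proof}
  The set $S$ is the trace of a set in the $\sigma$-algebra generated by
  countably many measurable rectangles $A_n\times C_n$.  Put
  $g=\sum_n 3^{-n}1_{A_n}$ and $h=\sum_n 3^{-n}1_{C_n}$.  Since
  $(\epsilon_n)\mapsto\sum_n 3^{-n}\epsilon_n$ embeds $2^{\N}$ as a
  compact subset of $\R$, each $A_n\times C_n$ is the preimage of a
  Borel set under $g\times h$.  Such preimages form a $\sigma$-algebra.
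\end{proof}

We will also need the following classical results; the numbers refer
to~\cite{Kec95}.
\begin{itemize}
\item[(D1)] Every uncountable Borel subset of a Polish space is Borel
  isomorphic to $\R$ (15.6), and some Borel subset of $\R^2$ has a
  non-Borel projection (Suslin; 14.2).
\item[(D2)] Every Borel subset of a Polish space carries a Polish
  topology which refines the subspace topology and has the same Borel
  sets (13.1).
\item[(D3)] Let $B$ be any measurable space, and let $F(b)$, for
  $b\in B$, be nonempty closed subsets of a Polish space $Y$.  If
  $\{b\mid F(b)\cap V\neq\emptyset\}$ is measurable for every open $V$,
  then there is a map $s\colon B\to Y$ with $s(b)\in F(b)$ for all $b$
  (Kuratowski and Ryll-Nardzewski~\cite{KR65}; see also 12.13).
\item[(D4)] In any topological space, a nonmeager Borel set is comeager
  in some nonempty open set (8.26 and 11.5).  In a completely
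  metrizable space, nonempty open sets are nonmeager (8.4).
\end{itemize}

\section{Composites and units}
\label{sec:composites}

Relations $R\colon Y\hto X$ and $S\colon X\hto Z$ have a set-theoretic
composite
\[R\odot S=\{(y,z)\in Y\times_B Z\mid (y,x)\in R\text{ and }(x,z)\in S
  \text{ for some }x\},\]
but (D1) shows that it need not be measurable.  There is a similar
difficulty with identities.  Call two points of $X$
\emph{indistinguishable}, and write $x\approx x'$, if they belong to the
same measurable sets.  A relation $X\hto X$ which contains the diagonal
must contain all of
\[U_X=\{(x,x')\in X\times_B X\mid x\approx x'\},\]
so this set, rather than the diagonal, is the candidate for an identity
relation.

\begin{definition}\label{def:composites}
  A map $f\colon X\to B$ \textbf{has composites} if $R\odot S$ is
  measurable for all relations $R\colon Y\hto X$ and $S\colon X\hto Z$.
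  It \textbf{has a unit} if $U_X$ is measurable in $X\times_B X$.
\end{definition}

\begin{remark}
  Spaces over $B$, maps and relations form a virtual double category,
  in which a cell from a string of relations to a relation $T$ asserts
  that the set-theoretic composite of the string is carried into $T$.
  Our terminology is that of~\cite[\S5]{CS10}, where composites and
  units in a virtual double category are defined by a universal
  property.  The sets $R\odot S$ and $U_X$ have that property when they
  are measurable.  We will work only with the concrete
  Definition~\ref{def:composites}.
\end{remark}

\begin{lemma}\label{lem:exists}
  The map $f$ has composites if and only if $\exists S$ is measurable
  for every relation $S\colon X\hto Z$.
\end{lemma}
\begin{proof}
  Under the isomorphism $B\times_B Z\cong Z$, the set $\exists S$ is
  $R\odot S$ for $R$ the largest relation $B\hto X$.  Conversely,
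  $R\odot S$ is the projection of the relation $X\hto Y\times_B Z$
  consisting of those $(x,(y,z))$ with $(y,x)\in R$ and $(x,z)\in S$.
\end{proof}

\begin{examples}\label{eg:basic}
  The inclusion of a subspace $X\subseteq B$ always has a unit.  It has
  composites just when $X$ is measurable in $B$: necessity follows by
  taking $Z=B$, and if $X$ is measurable then $X\times_B Z$ is
  isomorphic to a measurable subset of $Z$.  If $X$ is a subspace of a
  Polish space, then its diagonal is measurable, so every map out of
  $X$ has a unit.
\end{examples}

The connection with exponentials comes from the following observation.
We say that \textbf{pullback along $f$ preserves quotients} if
$1\times q\colon X\times_B Z\to X\times_B Z'$ is a quotient map whenever
$q\colon Z\to Z'$ is a quotient map over $B$.

\begin{proposition}\label{prop:quot-comp}
  If pullback along $f$ preserves quotients, then $f$ has composites.
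\end{proposition}
\begin{proof}
  Given $S\colon X\hto Z$, extend it to a relation
  $S^+\colon X\hto Z\sqcup B$ whose sections at points of $B$ are empty.
  Let $q\colon Z\sqcup B\to Z'$ be the quotient map which identifies
  two points when they lie in the same fiber and $S^+$ has the same
  section at both.  Then $Z'$ is a space over $B$, and
  $S^+=(1\times q)^{-1}S'$ for a set $S'\subseteq X\times_B Z'$, which
  is measurable by hypothesis.

  Apply Lemma~\ref{lem:real} to $S'$ to obtain $h\colon Z'\to\R$.
  Distinct points in a fiber of $Z'$ give distinct sections of $S'$, so
  $h$ is injective on each fiber.  Regarding $|z|$ as a point of the
  summand $B$, we therefore have
  \[\exists S=\{z\in Z\mid q(z)\neq q(|z|)\}
    =\{z\in Z\mid hq(z)\neq hq(|z|)\},\]
  and this set is measurable.
\end{proof}

\section{Enumerations}
\label{sec:enumerations}

There is one evident reason why a projection might be measurable: it
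might be a countable union.  In this section we show that if \emph{all}
projections along $f$ are measurable, then this is always the reason.

\begin{definition}
  A set $M\subseteq B\times\R$ is \textbf{enumerable} if it is the union
  of the graphs of maps $u_n\colon B_n\to\R$, for $n\in\N$, where each
  $B_n\subseteq B$ is measurable (and possibly empty).  A map
  $f\colon X\to B$ is \textbf{countably valued} if the image of
  $(f,g)\colon X\to B\times\R$ is enumerable for every map
  $g\colon X\to\R$.
\end{definition}

Thus a space is countably valued when every map from it to $\R$ has
countable range.  For a general $f$, the definition requires this of
each fiber, and in addition requires uniformity over $B$.  The first
requirement is the easier one to obtain.

\begin{lemma}\label{lem:fiber}
  Let $X$ be a space such that every measurable subset of $X\times\R$
  has a Borel projection to $\R$.  Then $X$ is countably valued.
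\end{lemma}
\begin{proof}
  The range $K$ of a map $g\colon X\to\R$ is the projection of its
  graph, hence Borel.  If $K$ were uncountable, then by (D1) some Borel
  set $T\subseteq K\times\R$ would have a non-Borel projection to the
  second factor.  But $(g\times 1)^{-1}T$ is measurable and has the same
  projection.
\end{proof}

For uniformity we need two further lemmas.  The first is the large
section uniformization theorem~\cite[18.6]{Kec95}.  That theorem is
stated for a standard Borel base, so we include a proof which applies
to any base.

\begin{lemma}\label{lem:large}
  Let $Y$ be a Polish space, and for each $b\in B$ let $\cI_b$ be a
  $\sigma$-ideal of Borel subsets of $Y$.  Suppose that
  $\{b\mid A_b\notin\cI_b\}$ is measurable for every measurable
  $A\subseteq Y\times B$.  If $G\subseteq Y\times B$ is measurable and
  $G_b\notin\cI_b$ for all $b$, then there is a map $u\colon B\to Y$
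  with $u(b)\in G_b$ for all $b$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:real}, applied over $1$, we can write
  $G=(1\times h)^{-1}G_0$ for a map $h\colon B\to\R$ and a Borel set
  $G_0\subseteq Y\times\R$.  Give $G_0$ a Polish topology as in (D2).
  For an open set $V\subseteq G_0$ put
  \[V(b)=\{y\in Y\mid (y,h(b))\in V\}.\]
  These are the sections of the measurable set $(1\times h)^{-1}V$, so
  $\{b\mid V(b)\notin\cI_b\}$ is measurable.

  For fixed $b$, let $O$ be the union of all open $V$ such that
  $V(b)\in\cI_b$, and put $F(b)=G_0\setminus O$.  Since $O$ is already
  the union of countably many of these $V$, we have $O(b)\in\cI_b$.
  Hence for every open $V$,
  \[F(b)\cap V\neq\emptyset \iff V(b)\notin\cI_b.\]
  Taking $V=G_0$ shows that $F(b)$ is nonempty, and taking
  $V=\{(y,t)\in G_0\mid t\neq h(b)\}$ shows that
  $F(b)\subseteq G_b\times\{h(b)\}$.  Now (D3) gives a map
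  $s\colon B\to G_0$ with $s(b)\in F(b)$, and we let $u$ be its first
  coordinate.
\end{proof}

The second lemma supplies the ideals.  Let us say that a set
$L\subseteq B\times\R$, with sections $L_b\subseteq\R$, \textbf{admits
  quantification} if
\[\{z\in Z\mid (z,t)\in T\text{ for some }t\in L_{|z|}\}\]
is measurable for every space $Z$ over $B$ and every measurable
$T\subseteq Z\times\R$.  Such an $L$ is itself measurable, as we see by
taking $Z=B\times\R$ and $T=\{(b,t,t')\mid t=t'\}$.

Given $L$, we write $N_b$ for the set $(L_b)^{\N}$ with the product of
the \emph{discrete} topologies.  It is completely metrizable, and its
inclusion into $\R^{\N}$ is continuous.  The proof below follows the
induction used for the Montgomery--Novikov theorem~\cite[16.1]{Kec95}.
The difference is that we have no measurable listing of the basic open
sets of $N_b$, and must use quantification over $L_b$ in place of a
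countable union.

\begin{lemma}\label{lem:category}
  Suppose that $L$ admits quantification and that each $L_b$ is
  nonempty.  Then for every measurable $A\subseteq\R^{\N}\times B$, the
  set of $b$ for which $A_b\cap N_b$ is nonmeager in $N_b$ is
  measurable.
\end{lemma}
\begin{proof}
  For $n\ge 0$ let $D_n=\{(b,s)\in B\times\R^n\mid s\in (L_b)^n\}$.
  This is measurable because $L$ is.  Quantification with
  $Z=B\times\R^n$ shows that the truncation $D_{n+1}\to D_n$ takes
  measurable sets to measurable sets.  The same is therefore true of
  every truncation $\pi^m_n\colon D_m\to D_n$ with $m\ge n$.

  For $(b,s)\in D_n$, let $N_b(s)\subseteq N_b$ be the nonempty basic
  open set of sequences extending $s$.  Define
  \[A^{[n]}=\{(b,s)\in D_n\mid A_b\cap N_b(s)\text{ is nonmeager in }N_b\},\]
  and call a measurable set $A$ \emph{good} if all the $A^{[n]}$ are
  measurable.  The set in the statement is $A^{[0]}$, so it suffices to
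  show that every measurable set is good.

  First let $A=\{(u,b)\mid (b,u|_k)\in C\}$, where
  $C\subseteq B\times\R^k$ is measurable and $u|_k$ denotes the first
  $k$ terms of $u$.  Sets of this form generate the $\sigma$-algebra.
  Here $A_b\cap N_b(s)$ is open, so it is nonmeager just when it is
  nonempty.  Thus, with $m=\max(n,k)$,
  \[A^{[n]}=\pi^m_n\{(b,t)\in D_m\mid (b,t|_k)\in C\},\]
  and $A$ is good.  Next, good sets are closed under countable unions,
  because $(\bigcup_i A_i)^{[n]}=\bigcup_i A_i^{[n]}$.

  Finally, let $A$ be good and let $A'$ be its complement.  The set
  $A'_b\cap N_b(s)$ is Borel in $N_b$.  By (D4), it is nonmeager if and
  only if $A_b\cap N_b(t)$ is meager for some finite extension $t$ of
  $s$ with terms in $L_b$.  Hence
  \[(A')^{[n]}=\bigcup_{m\ge n}\pi^m_n\bigl(D_m\setminus A^{[m]}\bigr),\]
  and $A'$ is good.
\end{proof}

\begin{theorem}\label{thm:enumeration}
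  If $f\colon X\to B$ has composites, then it is countably valued.
\end{theorem}
\begin{proof}
  Let $g\colon X\to\R$ be a map and let $M$ be the image of $(f,g)$.
  For $b\in B$, regard $\R$ as a space over $B$ by the constant map at
  $b$.  Then $X\times_B\R=X_b\times\R$, so Lemmas~\ref{lem:exists}
  and~\ref{lem:fiber} show that $M_b=g(X_b)$ is countable.

  The set $M$ admits quantification: given $T\subseteq Z\times\R$, the
  set required to be measurable is the projection of the relation
  $\{(x,z)\in X\times_B Z\mid (z,g(x))\in T\}$.  It follows that
  $L=M\cup(B\times\{0\})$ also admits quantification, and its sections
  are countable and nonempty.  Let $\cI_b$ consist of the Borel subsets
  of $\R^{\N}$ whose trace on $N_b$ is meager in $N_b$.  By
  Lemma~\ref{lem:category}, these ideals satisfy the hypothesis of
  Lemma~\ref{lem:large}.

  Now consider the set of listings
  \[G=\bigl\{(u,b)\in\R^{\N}\times B\bigm| \{u_n\mid n\in\N\}=L_b\bigr\}.\]
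  The condition that every $u_n$ lie in $L_b$ is measurable because $L$
  is.  The condition that some $t\in L_b$ differ from every $u_n$ is
  measurable by quantification with $Z=\R^{\N}\times B$.  So $G$ is
  measurable.  For each $t\in L_b$, the sequences in which $t$ occurs
  form a dense open subset of $N_b$.  As $L_b$ is countable, $G_b$ is
  comeager in $N_b$, and so $G_b\notin\cI_b$.

  Lemma~\ref{lem:large} now gives maps $u_n\colon B\to\R$ with
  $L_b=\{u_n(b)\mid n\in\N\}$ for every $b$.  Restricting $u_n$ to the
  measurable set $B_n=\{b\mid (b,u_n(b))\in M\}$ exhibits $M$ as
  enumerable.
\end{proof}

\section{Quotients and intersections}
\label{sec:quotients}

We can now show that the three conditions considered so far coincide.

\begin{theorem}\label{thm:quotients}
  For a map $f\colon X\to B$, the following are equivalent.
  \begin{enumerate}
  \item Pullback along $f$ preserves quotients.\label{q1}
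  \item $f$ has composites.\label{q2}
  \item $f$ is countably valued.\label{q3}
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Proposition~\ref{prop:quot-comp} and
  Theorem~\ref{thm:enumeration}, it remains to show that~\ref{q3}
  implies~\ref{q1}.  Let $q\colon Z\to Z'$ be a quotient map over $B$.
  Certainly $1\times q$ is surjective.  Let $S'\subseteq X\times_B Z'$
  be a set whose preimage $S$ is measurable, and choose $g$, $h$ and
  $S_0$ for $S$ as in Lemma~\ref{lem:real}.  Let the maps
  $u_n\colon B_n\to\R$ enumerate the image of $(f,g)$, and define
  measurable sets
  \begin{align*}
    X_n&=\{x\in X\mid |x|\in B_n\text{ and }g(x)=u_n(|x|)\},\\
    C_n&=\{z\in Z\mid |z|\in B_n\text{ and }(u_n(|z|),h(z))\in S_0\}.
  \end{align*}
  The $X_n$ cover $X$, and $f(X_n)=B_n$.  For $x\in X_n$ and
  $z\in Z_{|x|}$ we have
  \[z\in C_n\iff (x,z)\in S\iff (x,q(z))\in S'.\]
  Consequently, whether $z$ lies in $C_n$ depends only on $q(z)$.  Since
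  $q$ is a quotient map, $q(C_n)$ is measurable.  The same equivalence
  gives $S'=\bigcup_n X_n\times_B q(C_n)$, which is therefore
  measurable.
\end{proof}

\begin{example}\label{eg:cocountable}
  Let $X$ be an uncountable set with the countable--cocountable
  $\sigma$-algebra.  For a map $g\colon X\to\R$ and a rational $r$, one
  of $\{g<r\}$ and $\{g\ge r\}$ is cocountable.  Thus $g$ is constant
  off a countable set, and $X$ has composites.  It has no unit, since
  Lemma~\ref{lem:real} applied to the diagonal would give an injective
  map $X\to\R$.
\end{example}

We turn to equation~\eqref{eq:dist}.  An intersection of
$\sigma$-algebras is a kind of quotient, so we should expect the same
answer as in Theorem~\ref{thm:quotients}.  What requires a further
argument is that intersections of just two $\sigma$-algebras are enough
to detect it.  For this we use the following $\sigma$-algebras of Borel
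subsets of $\R^{\N}$.
\begin{itemize}
\item $\cF_0$ is generated by the functions $\min(u_k,u_{k+1})$ and
  $\max(u_k,u_{k+1})$ for even $k$, and $\cF_1$ by the same functions
  for odd $k$.
\item $\cT_n$ is generated by the coordinates $u_k$ with $k\ge n$.
\item $\cE$ consists of the Borel sets invariant under all permutations
  of finitely many coordinates.
\end{itemize}
A set in $\cF_0\cap\cF_1$ is invariant under every transposition of
adjacent coordinates.  Hence $\cF_0\cap\cF_1\subseteq\cE$, and of course
also $\bigcap_n\cT_n\subseteq\cE$.  The category argument in the next
proof is of the kind used in Friedman's Borel diagonalization
theorem~\cite{Fri81}.

\begin{lemma}\label{lem:test}
  Let $\cA$ be a $\sigma$-algebra on a set $X$, and let
  $g\colon X\to\R$ be $\cA$-measurable with uncountable range.  Then
  \[S=\{(x,u)\in X\times\R^{\N}\mid u_k=g(x)\text{ for infinitely many }k\}\]
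  belongs to $\cA\otimes\cF_0$, to $\cA\otimes\cF_1$, and to every
  $\cA\otimes\cT_n$, but not to $\cA\otimes\cE$.
\end{lemma}
\begin{proof}
  The condition defining $S$ is unchanged if we consider only $k\ge n$,
  so $S\in\cA\otimes\cT_n$.  For $j=0,1$, it is equivalent to saying
  that $g(x)$ equals $\min(u_k,u_{k+1})$ or $\max(u_k,u_{k+1})$ for
  infinitely many $k\equiv j \pmod 2$, so $S\in\cA\otimes\cF_j$.

  Suppose that $S\in\cA\otimes\cE$.  By Lemma~\ref{lem:real} there is an
  $\cE$-measurable $h\colon\R^{\N}\to\R$ such that $h(u)$ determines
  $S_u$.  Let $K$ be the range of $g$, and give $N=K^{\N}$ the product of
  the discrete topologies.

  We claim that for $H\in\cE$, the Borel set $H\cap N$ is either meager
  or comeager in $N$.  Otherwise, by (D4), $H$ and its complement are
  comeager in nonempty basic open sets $V$ and $V'$ respectively, each
  determined by finitely many coordinates.  Choose a permutation
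  $\sigma$ of finitely many coordinates such that $\sigma V$ and $V'$
  are determined by disjoint sets of coordinates.  Since $\sigma H=H$,
  both $H$ and its complement are comeager in the nonempty open set
  $\sigma V\cap V'$, which contradicts (D4).

  Applying the claim to the sets $\{h<r\}$ for rational $r$, we find a
  comeager set $C\subseteq N$ on which $h$ is constant.  Choose
  $u\in C$.  Since $K$ is uncountable, there is an $x\in X$ such that
  $g(x)$ does not occur in $u$.  The sequences in which $g(x)$ occurs
  infinitely often form a dense $G_\delta$ subset of $N$, so one of
  them, say $v$, lies in $C$.  Then $h(u)=h(v)$ but
  $x\in S_v\setminus S_u$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:distributive}
  For a $\sigma$-algebra $\cA$ on a set $X$, the following are
  equivalent.
  \begin{enumerate}
  \item Every $\cA$-measurable function $X\to\R$ has countable
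    range.\label{d1}
  \item $\bigcap_i(\cA\otimes\cG_i)=\cA\otimes\bigcap_i\cG_i$ for every
    nonempty family of $\sigma$-algebras $\cG_i$ on any set.\label{d2}
  \item $(\cA\otimes\cF_0)\cap(\cA\otimes\cF_1)
    =\cA\otimes(\cF_0\cap\cF_1)$.\label{d3}
  \item $\bigcap_n(\cA\otimes\cT_n)=\cA\otimes\bigcap_n\cT_n$.\label{d4}
  \end{enumerate}
\end{theorem}
\begin{proof}
  Clearly~\ref{d2} implies~\ref{d3} and~\ref{d4}, and each of these
  implies~\ref{d1} by Lemma~\ref{lem:test}.  Assume~\ref{d1}, and let
  $S\in\bigcap_i(\cA\otimes\cG_i)$.  Apply Lemma~\ref{lem:real} to $S$
  with respect to any one of the $\cG_i$.  The resulting function $g$
  has countably many nonempty level sets $A_n$, and if we choose
  $x_n\in A_n$, then
  \[S=\bigcup_n A_n\times\{z\mid (x_n,z)\in S\}.\]
  Each set $\{z\mid (x_n,z)\in S\}$ belongs to every $\cG_i$, being a
  section of a set in $\cA\otimes\cG_i$.  Thus
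  $S\in\cA\otimes\bigcap_i\cG_i$.  The reverse inclusion always holds.
\end{proof}

\section{Representability}
\label{sec:representability}

We now return to function spaces.  For spaces $X$ and $Y$ over $B$, an
\textbf{exponential} of $Y$ by $X$ is a space $E$ over $B$ with a map
$\mathrm{ev}\colon X\times_B E\to Y$ over $B$, such that every map
$X\times_B Z\to Y$ over $B$ equals $\mathrm{ev}\circ(1\times k)$ for a
unique map $k\colon Z\to E$ over $B$.  The map $f$ is
\textbf{exponentiable} if such an $E$ exists for every $Y$.

Restriction makes the set $\Rel(X,Z)$ of relations $X\hto Z$ into a
contravariant functor of $Z$.  Since a relation is the same as a map
$X\times_B Z\to B\times 2$ over $B$, a representing object for this
functor is an exponential of $B\times 2$ by $X$.  It turns out that this
one exponential controls all the others.  We call a space
\emph{nontrivial} if it has a measurable subset which is neither empty
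nor the whole space.

\begin{theorem}\label{thm:main}
  For a map $f\colon X\to B$ of arbitrary measurable spaces, the
  following are equivalent.
  \begin{enumerate}
  \item $f$ is exponentiable.\label{e1}
  \item The exponential of $B\times Y$ by $X$ exists for some nontrivial
    space $Y$.\label{e2}
  \item The functor $\Rel(X,-)$ on $\Meas/B$ is
    representable.\label{e3}
  \item $f$ has composites and a unit.\label{e4}
  \item There is a map $\nu\colon X\to\N$ such that
    $(f,\nu)\colon X\to B\times\N$ is initial and has measurable
    image.\label{e5}
  \end{enumerate}
\end{theorem}
\begin{proof}
  Clearly~\ref{e1} implies~\ref{e2}.  Assume~\ref{e2}, and let $E$ be
  the exponential.  Since $2$ is a retract of $Y$, the functor
  $\Rel(X,-)$ is a retract of the functor represented by $E$.  It is
  therefore represented by the subspace of fixed points of the
  corresponding idempotent on $E$, which gives~\ref{e3}.

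  Assume~\ref{e3}, and let $W\colon X\hto P$ be the universal relation.
  Applying its universal property to the one-point space over $b$, we
  see that $w\mapsto W_w$ is a bijection from $P_b$ to the set of
  measurable subsets of $X_b$.  Let $q\colon Z\to Z'$ be a quotient map
  over $B$, and let $S'\subseteq X\times_B Z'$ have measurable preimage
  $S$.  Write $S=k^*W$ with $k\colon Z\to P$.  Then
  $W_{k(z)}=S'_{q(z)}$, so $k=k'q$ for a function $k'\colon Z'\to P$
  over $B$.  This function is measurable because $q$ is a quotient map,
  and hence $S'=(k')^*W$ is measurable.  By
  Proposition~\ref{prop:quot-comp}, $f$ has composites.

  To obtain a unit, apply Lemma~\ref{lem:real} to $W$.  This gives a map
  $g\colon X\to\R$ such that every $W_w$, and thus every measurable
  subset of any fiber $X_b$, is a union of level sets of $g|_{X_b}$.  So
  $U_X=\{(x,x')\in X\times_B X\mid g(x)=g(x')\}$, which is measurable.
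  This proves~\ref{e4}.

  Assume~\ref{e4}, and choose $g$, $h$ and $S_0$ for the relation $U_X$
  as in Lemma~\ref{lem:real}.  If $|x|=|x'|$ and $g(x)=g(x')$, then
  $(g(x),h(x'))=(g(x'),h(x'))\in S_0$, so $x\approx x'$.  By
  Theorem~\ref{thm:enumeration}, the image of $(f,g)$ is the union of
  the graphs of maps $u_n\colon B_n\to\R$.  We can make these graphs
  disjoint by removing from $B_n$ the measurable set on which $u_n$
  agrees with some earlier $u_m$.  Let $\nu(x)$ be the unique $n$ such
  that $|x|\in B_n$ and $g(x)=u_n(|x|)$.  Then $\nu$ is measurable, and
  the image of $(f,\nu)$ is the measurable set
  $\bigcup_n B_n\times\{n\}$.

  For $A\in\Sigma_X$, each set $A_n=f(A\cap\nu^{-1}(n))$ is measurable,
  by Lemma~\ref{lem:exists} with $Z=B$.  Two points with the same image
  under $(f,\nu)$ have the same image under $(f,g)$, and so are
  indistinguishable.  Hence
  $A=(f,\nu)^{-1}\bigl(\bigcup_n A_n\times\{n\}\bigr)$, which
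  proves~\ref{e5}.

  Finally, assume~\ref{e5}.  Put $X_n=\nu^{-1}(n)$ and $B_n=f(X_n)$; the
  sets $B_n$ are measurable.  Given a space $Y$ over $B$, let $E$ be the
  set of pairs $(b,\phi)$ where $b\in B$ and $\phi\colon X_b\to Y_b$ is
  a map.  Give $E$ the $\sigma$-algebra generated by the projection to
  $B$ together with the sets
  \[[n,C]=\{(b,\phi)\mid b\in B_n\text{ and }\phi(X_b\cap X_n)\subseteq C\}
    \qquad(n\in\N,\ C\in\Sigma_Y).\]
  Define $\mathrm{ev}(x,(b,\phi))=\phi(x)$.  Since $(f,\nu)$ is initial,
  the points of $X_b\cap X_n$ are indistinguishable, so their images
  under $\phi$ lie either all inside or all outside $C$.  Thus
  \[\mathrm{ev}^{-1}C=\bigcup_n X_n\times_B[n,C],\]
  and $\mathrm{ev}$ is measurable.

  Given a map $\psi\colon X\times_B Z\to Y$ over $B$, the only function
  $k\colon Z\to E$ over $B$ with $\mathrm{ev}\circ(1\times k)=\psi$ is
  $k(z)=(|z|,\psi(-,z))$.  It remains to check that $k$ is measurable.
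  Because $\Sigma_X$ is generated by $f$ and $\nu$, and $f(x)=|z|$ on
  $X\times_B Z$, the map $X\times_B Z\to\N\times Z$ sending $(x,z)$ to
  $(\nu(x),z)$ is initial.  So for $C\in\Sigma_Y$ we can write
  $\psi^{-1}C=\bigcup_n X_n\times_B C_n$ with $C_n\in\Sigma_Z$.  Then
  $k^{-1}[n,C]=\{z\in C_n\mid |z|\in B_n\}$ is measurable.  This
  proves~\ref{e1}.
\end{proof}

When $B=1$, condition~\ref{e5} says that $\Sigma_X$ is generated by a
countable partition.  In this case we can say more: the conclusion holds
even if the universal property is demanded only for real parameters.

\begin{corollary}\label{cor:objects}
  For a space $X$ and a nontrivial space $Y$, the following are
  equivalent.
  \begin{enumerate}
  \item The exponential $Y^X$ exists in $\Meas$.\label{o1}
  \item The set $\Meas(X,Y)$ carries a $\sigma$-algebra for which
    evaluation is measurable, and for which $t\mapsto\psi(-,t)$ is
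    measurable for every map $\psi\colon X\times\R\to Y$.\label{o2}
  \item $\Sigma_X$ is generated by a countable partition.\label{o3}
  \end{enumerate}
\end{corollary}
\begin{proof}
  Theorem~\ref{thm:main} shows that~\ref{o3} implies~\ref{o1}.  The
  points of $Y^X$ are the maps $X\to Y$, so~\ref{o1} implies~\ref{o2}.

  Assume~\ref{o2}.  Choose two distinguishable points of $Y$, and let
  $P\subseteq\Meas(X,Y)$ be the subspace of maps taking no other values.
  We may identify $P$ with the set $\Sigma_X$, and membership is then a
  relation $X\hto P$.  Lemma~\ref{lem:real} gives a map
  $g\colon X\to\R$ which generates $\Sigma_X$ and an injective map
  $h\colon P\to\R$.  If $S\subseteq X\times\R$ is measurable, then so is
  $t\mapsto S_t$, and hence
  $\exists S=\{t\mid h(S_t)\neq h(\emptyset)\}$ is Borel.  By
  Lemma~\ref{lem:fiber}, $g$ has countable range, which gives~\ref{o3}.
\end{proof}

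If $Y$ is trivial, then $Y^X$ always exists: it is the set of all
functions $X\to Y$ with the trivial $\sigma$-algebra.  So
Corollary~\ref{cor:objects} decides the existence of $Y^X$ for every
pair of measurable spaces.

\begin{corollary}\label{cor:borel}
  A map between standard Borel spaces is exponentiable in $\Meas$ if and
  only if its fibers are countable.
\end{corollary}
\begin{proof}
  An initial map out of a standard Borel space is injective, so
  Theorem~\ref{thm:main}\ref{e5} forces the fibers to be countable.
  Conversely, if they are countable, the Lusin--Novikov
  theorem~\cite[18.10]{Kec95} partitions $X$ into Borel sets $X_n$ on
  which $f$ is injective.  By the Lusin--Suslin
  theorem~\cite[15.2]{Kec95}, $f$ maps each $X_n$ isomorphically onto a
  Borel subset of $B$.  We take $\nu$ to be $n$ on $X_n$.
\end{proof}

Over a general base, countability of the fibers is not enough.  We saw
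this for subspace inclusions in Examples~\ref{eg:basic}, and it also
fails for quotient maps with standard Borel domain.

\begin{nonexample}
  The quotient map $f\colon\R\to\R/\Q$ is not exponentiable.  Otherwise
  the sets $\nu^{-1}(n)$ would be countably many Borel sets covering
  $\R$, each meeting every coset of $\Q$ at most once.  By Vitali's
  argument, any such Borel set is Lebesgue null.  Since $f$ has a unit,
  it follows that $f$ does not have composites either.
\end{nonexample}

\appendix

\section{Comparisons with earlier results}
\label{sec:comparisons}

\subsection{Admissible structures}
\label{sec:admissible}

Aumann~\cite{Aum61} calls a $\sigma$-algebra on a set of maps $X\to Y$
\emph{admissible} if it makes evaluation measurable.  For countably
generated spaces, he shows that one exists just when the maps in
question have bounded Borel complexity.  This excludes $2^X$ whenever the
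Borel hierarchy of $X$ has length $\omega_1$, as it does for $X=[0,1]$.

Admissibility is only half of the universal property, however.  Under
the continuum hypothesis there are uncountable sets $X\subseteq\R$, such
as Sierpi\'nski sets, in which every relatively Borel set is a relative
$G_\delta$ (see~\cite{Mil84}).  For such an $X$, take a universal
$G_\delta$ set $G\subseteq\R\times 2^{\N}$, and choose for each
$A\in\Sigma_X$ a code $c(A)$ with $A=X\cap G_{c(A)}$.  Then membership
is the preimage of $G$ under $(x,A)\mapsto(x,c(A))$, so the discrete
$\sigma$-algebra on $\Meas(X,2)$ is admissible.  By
Corollary~\ref{cor:objects}, $2^X$ nevertheless fails to exist.

Two other cases of that corollary were known.  The existence of $Y^X$
for countable discrete $X$ is standard (see~\cite[Proposition~2.5]{HLS26}
for standard Borel $Y$), and the nonexistence of $2^X$ for $\R$ with the
countable--cocountable $\sigma$-algebra has been formalized by
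H\"olzl~\cite{Hol}.  The use of Suslin's theorem to show that
nonemptiness is not a measurable test on Borel subsets of $\R$ also
appears in~\cite{SSSW21}.

\subsection{Distributivity}

The counterexample to~\eqref{eq:dist} in~\cite{Ste20} goes back to a
construction which Aumann credits to Halmos.  There $\cF$ is the Borel
$\sigma$-algebra of $[0,1]$, $\cG$ is its transport along a bijection
built by transfinite recursion, and $\cA$ is generated by $\cF$ and
$\cG$.  In~\cite{BS22}, counterexamples are obtained from any two
countably separated $\sigma$-algebras on an uncountable set whose
intersection is not countably separated.  It was also known that the
analogous equation for a decreasing sequence can fail
(see~\cite[\S1]{Ste20}).

In Theorem~\ref{thm:distributive}, by contrast, $\cA$ is arbitrary and
the test algebras are fixed in advance.  Moreover, $\cF_0$ and $\cF_1$
are each generated by a Borel map on a Polish space.  Taking $\cA$ to be
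the Borel $\sigma$-algebra of $[0,1]$, we see that~\eqref{eq:dist} fails
already for two random variables and one real parameter, which is the
situation that motivated~\cite{Ste20}.  Example~\ref{eg:cocountable}
shows that the sufficient condition of~\cite{BS22}, that $\cA$ be
generated by a countable partition, is not necessary.  By
Corollary~\ref{cor:objects}, that condition characterizes
exponentiability instead.  Both papers also give criteria for individual
triples $(\cA,\cF,\cG)$, under analyticity or Blackwell hypotheses; we
have not attempted to classify individual triples.

\subsection{Topological spaces}

For a topological space $X$, the functor $X\times-$ always preserves
coproducts, and it has a right adjoint exactly when it preserves
quotient maps~\cite{DK70}.  Theorems~\ref{thm:quotients}
and~\ref{thm:main} show that for measurable spaces the corresponding two
conditions differ, and that the difference is precisely the existence of
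a unit.

\end{document}
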